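\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\core}{core}

\title{A short proof of the Fox--Zhao bounds for approximate homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every $H$-homomorphism-free graph has an $\epsilon$-approximate homomorphism to an $H$-homomorphism-free graph of bounded order. The main theorem of Fox and Zhao bounds this order from below in terms of the diamond-free lemma, and from above in terms of the graph removal lemma. We give short proofs of both bounds. A union bound replaces the entropy argument in the lower bound, and a greedy deletion of rectangles replaces weak regularity, counting, and weighted removal in the upper bound. The upper bound also improves, from $e^{O(\delta^{-2})}$ to $e^{O(\delta^{-1})}$, where $\delta$ is the constant in the removal lemma.
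\end{abstract}

\maketitle

\section{Introduction}

\subsection{Graph removal and approximate homomorphisms}

Ruzsa and Szemer\'edi~\cite{RS78} proved that a graph with few triangles is close to a graph with none.

\begin{theorem}[Triangle removal lemma]
Given $\epsilon>0$, there is $\delta>0$ with the following property. If a graph on $n$ vertices has fewer than $\delta n^3$ triangles, then some set of at most $\epsilon n^2$ edges meets all of them.
\end{theorem}

The optimal $1/\delta$ is known only to lie between $(1/\epsilon)^{c\log(1/\epsilon)}$~\cite{RS78} and a tower of height $O(\log(1/\epsilon))$~\cite{Fox11}. Fox and Zhao~\cite{FZ22} compared it with the constants in two related statements. The \emph{diamond-free lemma} says that a graph whose triangles partition its edge set has $o(n^2)$ edges. The \emph{triangle-free lemma}, which goes back to Tao~\cite{Tao06}, says that a triangle-free graph maps to a triangle-free graph of bounded order in the following sense.

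\begin{definition}[Approximate homomorphisms]
An \emph{$\epsilon$-approximate homomorphism} from $G$ to $F$ is a map $V(G)\to V(F)$ that sends every edge of $G$, with at most $\epsilon\abs{V(G)}^2$ exceptions, to an edge of $F$.
\end{definition}

All three statements have versions for a general graph $H$. We call the image of a homomorphism $H\to G$ a \emph{homomorphic copy} of $H$, and we call $G$ \emph{$H$-homomorphism-free} if it has no such copy. We write $\core(H)$ for a smallest homomorphic copy of $H$ inside $H$ itself.

\begin{definition}
Let $H$ be a connected non-bipartite graph on $h$ vertices, and let $\epsilon>0$.
\begin{enumerate}
\item[(a)] $\delta_H(\epsilon)$ is the largest $\delta$ such that, for every $n$, any $n$-vertex graph having fewer than $\delta n^h$ homomorphic copies of $H$ becomes $H$-homomorphism-free after the deletion of some set of at most $\epsilon n^2$ edges.
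\item[(b)] $M_H(\epsilon)$ is the least $M$ such that any $H$-homomorphism-free graph admits an $\epsilon$-approximate homomorphism to some $H$-homomorphism-free graph of order at most $M$.
\item[(c)] $N_H(\epsilon)$ is the least integer $N\ge0$ such that, for all $n\ge N$, there are at most $\epsilon n^2$ edges in any $n$-vertex graph whose homomorphic copies of $\core(H)$ partition its edge set.
\end{enumerate}
\end{definition}

The graph removal lemma (see~\cite{CF13}) is the assertion that $\delta_H(\epsilon)>0$. The main theorem for graphs in~\cite{FZ22} states that, for some $C=C_H$ and all $0<\epsilon<1$,
\begin{equation}\label{eq:FZ}
e^{\epsilon N_H(C\epsilon)/C}\le M_H(\epsilon)\le e^{C\delta_H(\epsilon/C)^{-2}}.
\end{equation}
Fox and Zhao proved the lower bound using an explicit partial blow-up, which they analyzed by means of mutual information, Pinsker's inequality, and total variation estimates. Gishboliner, Hurley, and Wigderson~\cite{GHW25} adapted this entropy proof to an asymmetric version of the problem. The upper bound originates with Hoppen, Kohayakawa, Lang, Lefmann, and Stagni~\cite{HKLLS20}. Its proof, in the form sketched in~\cite[Section~5]{FZ22}, combines the Frieze--Kannan weak regularity lemma~\cite{FK99}, the associated counting lemma, and a removal lemma for weighted graphs.

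We prove the following stronger statement without any of these tools. The only estimate we quote is the tail bound for a binomial random variable.

\begin{theorem}[Main theorem]\label{thm:main}
Let $H$ be a connected non-bipartite graph whose core has $k$ vertices and $q$ edges, and put $C=8qk^2$. Then for all $0<\epsilon<1$,
\[
e^{\epsilon N_H(C\epsilon)}\le M_H(\epsilon)\le e^{C\delta_H(\epsilon/C)^{-1}}.
\]
\end{theorem}

This implies \eqref{eq:FZ}, because $C\ge1$ and $\delta_H(\epsilon/C)\le1$. To check the last inequality, note that $\core(H)$ has at most $k^h$ homomorphic copies of $H$, and that it does not become $H$-homomorphism-free when we delete at most $(\epsilon/C)k^2<1$ edges. The finite field analogue of \eqref{eq:FZ}, also found in~\cite{FZ22}, is a separate result that we do not consider.

\subsection{Proof strategy}

Suppose that $H$ is a triangle. For the lower bound, take an $n$-vertex graph whose $m$ triangles partition its edge set, and replace each vertex by $t$ clones. For each triangle $abc$ and each clone of $a$, toss a coin to decide whether that clone loses its edges to the clones of $b$ or to the clones of $c$. No triangle survives. A fixed map to a triangle-free graph is damaged by one of the two outcomes of each coin, so it is a good approximate homomorphism with probability at most $e^{-\Omega(mt)}$. There are only $M^{O(nt)}$ maps to a target of order $M$, and the number of targets does not depend on $t$. Letting $t\to\infty$ gives $\log M=\Omega(m/n)$.

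For the upper bound, consider a triangle-free tripartite graph with parts of size $n$. The two neighborhoods of a vertex in the third part span a rectangle containing no edges. Join the first two parts completely, and then cut out such rectangles greedily. After at most $1/\delta$ cuts there are fewer than $\delta n^3$ triangles, which the removal lemma destroys. Do the same for the other two pairs of parts. The sides of all the rectangles divide the vertices into $e^{O(1/\delta)}$ cells, and we obtain the target graph by picking a random vertex from each cell.

Several ingredients have earlier sources. Breaking each blown-up copy of $H$ by binary choices at the clones is the idea of Fox and Zhao, and letting a clone choose one incident edge of the copy appears in~\cite{GHW25}. Both papers use all possible strings of choices. We make the choices at random, which reduces the analysis to the sphere-covering argument of coding theory. The greedy step is in the spirit of the Kleitman--Winston algorithm~\cite{KW82} and of the cut decomposition in~\cite{FK99}, and treating one edge of $H$ at a time resembles densification~\cite{CFZ15}. Choosing random representatives is a standard device for blow-ups, and our final target is an exponential graph (see~\cite{HN04}).

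\subsection*{Organization}
Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:main}, and Section~\ref{sec:upper} proves the upper bound. They share only Lemma~\ref{lem:transversal}.

\section{Diamond-free versus triangle-free: a union bound}\label{sec:lower}

For the rest of the paper, $K=\core(H)$ has vertex set $[k]$ and $q$ edges. There are homomorphisms $H\to K$ and $K\to H$, so $H$-homomorphism-free means the same as $K$-homomorphism-free. By minimality, every homomorphism $K\to K$ is onto, and hence is an automorphism. Since $K$ is not bipartite, we may label it so that vertex $1$ is adjacent to vertices $2$ and $3$.

A graph with parts $W_1,\dots,W_k$ is \emph{$K$-partite} if each of its edges joins $W_i$ to $W_j$ for some $ij\in E(K)$. A \emph{transversal} of such a graph is a tuple $(w_1,\dots,w_k)\in W_1\times\dots\times W_k$ such that $w_iw_j$ is an edge whenever $ij\in E(K)$. We call these $q$ edges the edges of the transversal. When $H$ is a triangle, the transversals are just the triangles.

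\begin{lemma}\label{lem:transversal}
A $K$-partite graph $\Gamma$ with $\tau$ transversals has at most $k!\,\tau\abs{V(\Gamma)}^{h-k}$ homomorphic copies of $H$. It is $H$-homomorphism-free if and only if $\tau=0$.
\end{lemma}

\begin{proof}
Restrict a homomorphism $H\to\Gamma$ to $K$. Composing the restriction with the projection $\Gamma\to K$ gives an automorphism of $K$, so the restriction is a transversal with its entries permuted. There are at most $k!\,\tau$ choices for it, and at most $\abs{V(\Gamma)}^{h-k}$ ways to map the other vertices of $H$. Conversely, a transversal gives a homomorphism $H\to K\to\Gamma$.
\end{proof}

\begin{construction}[Random partial blow-up]\label{con:random}
Let $G$ be an $n$-vertex graph whose homomorphic copies $G_1,\dots,G_m$ of $K$ partition its edge set. For each $r\in[m]$, fix a homomorphism $\psi_r\colon K\to G$ with image $G_r$. Let $t$ be a positive integer.

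We work on the vertex set $V(G)\times[k]\times[t]$, divided into $k$ parts by the middle coordinate. Put $U_{r,i}=\{\psi_r(i)\}\times\{i\}\times[t]$. The \emph{block} $T_r$ is the $K$-partite graph that joins $U_{r,i}$ completely to $U_{r,j}$ for each $ij\in E(K)$. Projection to $V(G)$ takes edges of $T_r$ to edges of $G_r$, so the blocks are edge-disjoint.

For each $r\in[m]$ and each $x\in U_{r,1}$, toss an independent fair coin. On heads, delete the edges from $x$ to $U_{r,2}$, and on tails, delete the edges from $x$ to $U_{r,3}$. Let $G'$ consist of the edges of $T_1\cup\dots\cup T_m$ that remain.
\end{construction}

\begin{lemma}\label{lem:free}
Whatever the outcome of the coins, $G'$ is $H$-homomorphism-free.
\end{lemma}

\begin{proof}
A transversal $(w_1,\dots,w_k)$ of $G'$ would project to a homomorphic copy of $K$ in $G$, which is some $G_r$. Then all its edges would belong to $T_r$. But the coin of $(r,w_1)$ deleted either $w_1w_2$ or $w_1w_3$. So $G'$ has no transversal, and Lemma~\ref{lem:transversal} applies.
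\end{proof}

\begin{proposition}\label{prop:lower}
Let $G$ be as in Construction~\ref{con:random}. If $0<\epsilon\le m/(8k^2n^2)$, then $M_H(\epsilon)\ge e^{m/(8kn)}$.
\end{proposition}

\begin{proof}
Before tossing the coins, fix an $H$-homomorphism-free graph $F$ and a map $\phi$ from $V(G)\times[k]\times[t]$ to $V(F)$. Each transversal of each block has an edge that $\phi$ does not send to an edge of $F$, as otherwise we would have a homomorphism $K\to F$. Choose one such edge, and call it the \emph{witness} of the transversal.

Consider the coin of $(r,x)$ and the $t^{k-1}$ transversals of $T_r$ through $x$. No other coin affects their edges, and the two outcomes of this coin delete disjoint sets of edges. So for at least one outcome, at least half of these transversals keep their witness. Declare one such outcome \emph{bad}. The number $Z$ of coins with the bad outcome is binomial with parameters $mt$ and $1/2$, so Hoeffding's inequality~\cite{Hoe63} gives
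\[
\PP(Z\le mt/4)\le e^{-mt/8}.
\]

At least $Zt^{k-1}/2$ transversals keep their witness. An edge belongs to only one block, and to $t^{k-2}$ transversals of that block. Thus at least $Zt/2$ edges of $G'$ are not sent to edges of $F$. If $\phi$ is an $\epsilon$-approximate homomorphism from $G'$ to $F$, then
\[
Zt/2\le\epsilon(knt)^2\le mt^2/8,
\]
that is, $Z\le mt/4$. This has probability at most $e^{-mt/8}$.

Now let $M=M_H(\epsilon)$. By Lemma~\ref{lem:free}, for every outcome of the coins, $G'$ has an $\epsilon$-approximate homomorphism to some $H$-homomorphism-free $F$ of order at most $M$. Up to isomorphism there are at most $2^{M^2}$ choices of $F$, and for each there are at most $M^{knt}$ maps $\phi$. The union bound gives
\[
1\le 2^{M^2}M^{knt}e^{-mt/8}.
\]
Taking $t$-th roots and letting $t\to\infty$, we get $M^{kn}\ge e^{m/8}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
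Let $N=N_H(C\epsilon)$. There is nothing to prove if $N=0$. Otherwise, by the minimality of $N$, there is a graph $G$ as in Construction~\ref{con:random} with $n=N-1\ge1$ vertices and more than $C\epsilon n^2$ edges. Each $G_r$ has at most $q$ edges, so $m>C\epsilon n^2/q=8k^2\epsilon n^2$. By Proposition~\ref{prop:lower},
\[
M_H(\epsilon)\ge e^{m/(8kn)}\ge e^{k\epsilon n}\ge e^{\epsilon N}.\qedhere
\]
\end{proof}

\section{Triangle-free versus triangle removal: a greedy argument}\label{sec:upper}

In this section we identify graphs on a common vertex set with their edge sets. The next lemma enlarges one pair of parts to a bipartite graph with a short description, while creating few transversals.

\begin{lemma}\label{lem:greedy}
Let $\Gamma$ be a $K$-partite graph with parts $W_1,\dots,W_k$ of size $n$ and no transversal. Let $ij\in E(K)$ and $\delta>0$. There is a bipartite graph $R$, obtained from $W_i\times W_j$ by removing at most $1/\delta$ rectangles $A\times B$, such that $R$ contains all edges of $\Gamma$ between $W_i$ and $W_j$, and $\Gamma\cup R$ has fewer than $\delta n^k$ transversals.
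\end{lemma}

\begin{proof}
Start with $R=W_i\times W_j$. As long as $\Gamma\cup R$ has at least $\delta n^k$ transversals, choose vertices $w_\ell\in W_\ell$, for $\ell\ne i,j$, that lie together in at least $\delta n^2$ of them. Let $A\subseteq W_i$ be the common neighborhood in $\Gamma$ of the $w_\ell$ with $i\ell\in E(K)$, and let $B\subseteq W_j$ be that of the $w_\ell$ with $j\ell\in E(K)$. The rectangle $A\times B$ contains at least $\delta n^2$ edges of $R$, one for each of these transversals. It contains no edge of $\Gamma$, since such an edge would form a transversal of $\Gamma$ with the $w_\ell$. Remove $A\times B$ from $R$.

Each step removes at least $\delta n^2$ of the initial $n^2$ edges, so there are at most $1/\delta$ steps.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $G$ be an $H$-homomorphism-free graph on $n$ vertices, and put $\delta=\delta_H(\epsilon/C)$. Let $\Gamma_0$ be the $K$-partite graph with parts $W_i=V(G)\times\{i\}$ in which $(x,i)$ and $(y,j)$ are adjacent when $xy\in E(G)$ and $ij\in E(K)$. It has no transversal, since one would project to a homomorphism $K\to G$.

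\smallskip
\emph{Enlarging and removing.}
For $s=1,\dots,q$, apply Lemma~\ref{lem:greedy} to $\Gamma_{s-1}$ and the $s$-th edge of $K$ to obtain $R_s$. By Lemma~\ref{lem:transversal}, the graph $\Gamma_{s-1}\cup R_s$ has fewer than $k!\,\delta n^k(kn)^{h-k}\le\delta(kn)^h$ homomorphic copies of $H$. By the definition of $\delta$, there is a set $D_s$ of at most $(\epsilon/C)(kn)^2$ of its edges such that
\[
\Gamma_s:=(\Gamma_{s-1}\cup R_s)\setminus D_s
\]
has no transversal. Put $R=\bigcup_sR_s$ and $D=\bigcup_sD_s$. Then $\abs{D}\le q(\epsilon/C)(kn)^2=\epsilon n^2/8$, and
\begin{equation}\label{eq:sandwich}
\Gamma_0\setminus D\subseteq R\setminus D\subseteq\Gamma_q.
\end{equation}
Indeed, an edge outside $D$ is never deleted. If it lies in $\Gamma_0$, then it is still present when its pair of parts is treated, and so it lies in some $R_s$. If it lies in $R_s$, then it lies in $\Gamma_q$.

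\smallskip
\emph{Choosing representatives.}
The rectangles used above have at most $2q/\delta$ sides in total. Split each $W_i$ into \emph{cells} according to membership in the sides contained in $W_i$. If $W_i$ has $c_i$ cells, then $c_1\cdots c_k\le2^{2q/\delta}$. Between any two cells, $R$ is complete or empty.

Choose a representative of each cell uniformly and independently, and let $\rho(w)$ be the representative of the cell containing $w$. If $D$ has $d$ edges between two cells $P$ and $Q$, then with probability $d/(\abs{P}\abs{Q})$ all $\abs{P}\abs{Q}$ pairs between them are sent by $\rho$ into $D$, and otherwise none are. So the expected number of pairs sent into $D$ is $\abs{D}$. Fix $\rho$ for which this number is at most $\abs{D}$.

Suppose $ww'$ is an edge of $\Gamma_0$ and neither $ww'$ nor $\rho(w)\rho(w')$ lies in $D$. By \eqref{eq:sandwich}, $ww'\in R$, and therefore $\rho(w)\rho(w')\in R\setminus D\subseteq\Gamma_q$. So $\rho$ sends all but at most $2\abs{D}$ edges of $\Gamma_0$ to edges of $\Gamma_q$.

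\smallskip
\emph{Returning to $G$.}
Define $F$ on the vertex set $\rho(W_1)\times\dots\times\rho(W_k)$ by joining $a$ and $b$ when both $a_ib_j$ and $a_jb_i$ are edges of $\Gamma_q$ for every $ij\in E(K)$. If $a^1,\dots,a^k$ were vertices of $F$ with $a^i$ joined to $a^j$ for all $ij\in E(K)$, then $(a^1_1,\dots,a^k_k)$ would be a transversal of $\Gamma_q$. Hence $F$ has no loops and is $H$-homomorphism-free. Its order is $c_1\cdots c_k\le2^{2q/\delta}\le e^{C/\delta}$.

Finally, send $x\in V(G)$ to $(\rho(x,1),\dots,\rho(x,k))\in V(F)$. If an edge $xy$ of $G$ is not sent to an edge of $F$, then some edge $(x,i)(y,j)$ of $\Gamma_0$ is not sent by $\rho$ to an edge of $\Gamma_q$. This happens for at most $2\abs{D}\le\epsilon n^2$ edges $xy$, so the map is an $\epsilon$-approximate homomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CF13}
D. Conlon and J. Fox, \emph{Graph removal lemmas}, Surveys in Combinatorics 2013, Cambridge Univ. Press, 2013, 1--49.

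\bibitem{CFZ15}
D. Conlon, J. Fox, and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{Fox11}
J. Fox, \emph{A new proof of the graph removal lemma}, Ann. of Math. \textbf{174} (2011), 561--579.

\bibitem{FZ22}
J. Fox and Y. Zhao, \emph{Removal lemmas and approximate homomorphisms}, Combin. Probab. Comput. \textbf{31} (2022), 721--736; arXiv:2104.11626.

\bibitem{FK99}
A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica \textbf{19} (1999), 175--220.

\bibitem{GHW25}
L. Gishboliner, E. Hurley, and Y. Wigderson, \emph{Asymmetric results about graph homomorphisms}, arXiv:2502.20278.

\bibitem{HN04}
P. Hell and J. Ne\v{s}et\v{r}il, \emph{Graphs and homomorphisms}, Oxford Univ. Press, 2004.

\bibitem{Hoe63}
W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

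\bibitem{HKLLS20}
C. Hoppen, Y. Kohayakawa, R. Lang, H. Lefmann, and H. Stagni, \emph{Estimating parameters associated with monotone properties}, Combin. Probab. Comput. \textbf{29} (2020), 616--632; arXiv:1707.08225.

\bibitem{KW82}
D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{RS78}
I. Z. Ruzsa and E. Szemer\'edi, \emph{Triple systems with no six points carrying three triangles}, Combinatorics (Keszthely, 1976), Vol.~II, North-Holland, 1978, 939--945.

\bibitem{Tao06}
T. Tao, \emph{A variant of the hypergraph removal lemma}, J. Combin. Theory Ser. A \textbf{113} (2006), 1257--1280.

\end{thebibliography}

\end{document}
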